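# Optimal Timestamp Sharing for CubeSat Based QKD Networks

Claude

*Autonomous unpublished manuscript*

***Abstract*—Entanglement based quantum key distribution (QKD) finds coincidences by publishing detection times, and unequal detector delays let these times reveal key bits. A feasibility study of CubeSat QKD networks found that this leakage oscillates with the time bin size and advised careful tuning. This paper determines the smallest leakage that any coincidence protocol can guarantee. If the coincidence window leaves a margin of $n$ times the worst-case delay mismatch, the minimum is exactly $\log_2\sec\frac{\pi}{n+2}$ bits per key bit. Randomly sliding bins attain it in software. Interaction, joint processing of events and encryption with pre-shared key cannot improve on it. Under the same conditions, ordinary bins leak a full bit, or $1/n$ bit if their start time is randomized. We also prove composable finite-key security against coherent attacks, with the same asymptotic cost per bit.**

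***Keywords—QKD, CubeSat, timing side channel, coincidence window, finite-key security***

## I. INTRODUCTION

A global QKD network built from CubeSats favors passive optics and simple electronics. Its nodes identify photon pairs by exchanging timing data, and this exchange is a known weakness. Lamas-Linares and Kurtsiefer measured delay differences of up to 240 ps within one detection module and showed that public timestamps then disclose part of the key [1]. They suggested equalizing, randomizing or truncating the timing data.

The feasibility study of Aykut et al. [2] examined truncation and found that the mutual information between bits and binned times is not monotone in the bin width. Pahalı et al. [3] showed that it also oscillates with the start time of binning, and recommended tuning both parameters and calibrating the delays. Calibration has finite precision, however, and an adversary who controls arrival times also controls the effective start time. Randomly swapping the roles of the detectors [4] avoids the problem but needs an active element.

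Recent security proofs allow for leakage of a given size [5], [6]. In particular, Navarrete et al. [6] treat receivers that leak their outcomes in predefined rounds. They do not address what should be announced, or rounds that are themselves selected by the leaky timestamps. To our knowledge, no earlier work gives an optimal announcement or a lower bound for all announcements. This paper gives both, together with a security proof that includes the coincidence search.

Section II sets up the model and shows the limits of ordinary bins. Section III presents the optimal protocol, the matching lower bound and the key rate. Section IV concludes.

## II. CONSTRAINTS AND CHALLENGES OF TIMESTAMP SHARING

### A. Timing Model and Coincidence Requirements

Logarithms are binary unless written $\ln$, and $h$ is the binary entropy. The clocks are synchronized and the measurement bases are public.

Each detection event has four *candidate timestamps*, one for each detector that could fire. We assume that the candidates of an event differ by at most $\Delta$. Subject to this bound, Eve chooses the table $\Lambda$ of all candidates. She therefore knows the arrival times, the jitter and the residual mismatch, whereas Alice and Bob know only $\Delta$.

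A *sifting protocol* is any finite public conversation after which Alice marks some of her events as coincidences. It may use many rounds, public or private coins, and the complete lists of timestamps and outcomes. Its transcript $\Pi$ includes the public coins. For $0\le\tau<w$, we call it a *$(\tau,w)$-protocol* if two conditions hold for all inputs.

1. An event of Alice is never marked unless Bob has an event at distance less than $w$.
2. If two events, one on each side, have the same basis and distance at most $\tau$, and no other event is within $2w$ of either, then Alice's event is marked.

The tolerance $\tau$ accommodates jitter, and $w$ limits accidental coincidences. The margin $a=w-\tau$ is available for hiding.

Suppose the lists consist of $M$ pairs of the kind in condition 2. Let the two outcomes of pair $i$ equal $X_i$, where the $X_i$ are independent uniform bits, independent of $\Lambda$. The *leakage* of a protocol is

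$$\mathcal L=\sup\ \frac1M\, I(X_1,\dots,X_M;\Pi\mid\Lambda), \tag{1}$$

where the supremum is over $M$ and Eve's random choice of $\Lambda$. This is the worst-case form of the mutual information used in [1]–[3].

### B. Limits of Ordinary Time Bins

Let Alice announce which bin of width $a\ge\Delta$ contains her timestamp, and let Bob search that bin widened by $\tau$ on each side. On a fixed grid, Eve places a bin edge between the two candidates, so $\mathcal L=1$. If the start time is uniformly random and chosen after detection, an edge separates the candidates with probability at most $\Delta/a$. Eve can attain this, so $\mathcal L=\Delta/a$.

The scaling is the same when the jitter is hidden from Eve, as in [1]–[3]. Let $F_0\neq F_1$ be the distribution functions of the two detector delays. If an edge falls at delay $z$, the bin index reveals whether the delay is below $z$. By Pinsker's inequality it leaks at least $(F_0(z)-F_1(z))^2/(2\ln2)$ bits. Hence

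$$I_{\text{worst start}}\ge\frac{\sup_z(F_0-F_1)^2}{2\ln 2},\qquad I_{\text{random start}}\ge\frac{1}{2a\ln2}\int_{-a/2}^{a/2}(F_0-F_1)^2\,dz. \tag{2}$$

No choice of width removes the first bound, and the second decays only as $1/a$.

## III. OPTIMIZATION OF THE PUBLIC ANNOUNCEMENTS

### A. Sliding Bins

Let $a=n\Delta$ with $n$ a positive integer, and define

$$\theta=\frac{\pi}{n+2},\qquad \psi_j=\sin j\theta,\qquad p_k=\frac{2\psi_k\psi_{k+1}}{(n+2)\cos\theta},\qquad \ell_n=-\log\cos\theta. \tag{3}$$

The product-to-sum formula gives $p_1+\dots+p_n=1$. Also $p_0=p_{n+1}=0$ and $p_k=p_{n+1-k}$. The protocol has two steps.

1. For an event at time $t$, Alice computes its cell $c=\lfloor t/\Delta\rfloor$ and privately draws $K\in\{1,\dots,n\}$ with probabilities $p_k$. She announces the basis and $J=c-K+1$. The event thus lies in the $K$-th cell of the bin $[J\Delta,(J+n)\Delta)$. Announcements are sorted by $J$, with ties ordered randomly.
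2. Bob accepts an announcement if exactly one of his events lies in the window $[J\Delta-\tau,(J+n)\Delta+\tau)$ and its basis agrees. Alice marks the accepted events.

Every point of the window is at distance less than $w$ from $t$, and every point within $\tau$ of $t$ is in the window. This is therefore a $(\tau,w)$-protocol. Its window has the same length as that of ordinary bins.

**Theorem 1.** *Sliding bins have leakage $\mathcal L=\ell_n$.*

*Proof.* The two candidates of an event in the measured basis lie in the same cell or in adjacent cells. In the first case $J$ is independent of the outcome.

In the second case write the cell as $v+\xi$, where $v$ is known from $\Lambda$ and the bit $\xi$ is the outcome up to a known relabeling. Knowing $J$ is then equivalent to knowing

$$j=v+2-J=K+1-\xi\in\{1,\dots,n+1\}.$$

The resulting channel is $P(j|1)=p_j$, $P(j|0)=p_{j-1}$. Since $\psi_{j-1}+\psi_{j+1}=2\psi_j\cos\theta$, the posterior of a uniform $\xi$ is

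$$Q(1|j)=\frac{\psi_{j+1}}{2\psi_j\cos\theta},\qquad Q(0|j)=\frac{\psi_{j-1}}{2\psi_j\cos\theta}. \tag{4}$$

It satisfies

$$Q(1|k)\,Q(0|k+1)=\frac1{(2\cos\theta)^2}\qquad(k=1,\dots,n). \tag{5}$$

Therefore

$$H(\xi|j)=-\tfrac12\sum_k p_k\log\big[Q(1|k)Q(0|k+1)\big]=\log(2\cos\theta)=1-\ell_n .$$

Bob accepts every pair counted in (1), so his replies add nothing. Given $\Lambda$, the pairs are independent, and each leaks at most $\ell_n$. Equality holds when the candidates occupy adjacent cells. ∎

The problem of hiding a random input under bounded additive noise also appears in smart meter privacy. There Li, Khisti and Mahajan found the value $1/2$ for the case corresponding to $n=2$ and evaluated larger instances numerically [7]. The weights $p_k$ are the edge frequencies of the maximal entropy random walk on a path [8].

### B. Lower Bound for All Protocols

Identity (5) does not depend on $k$. Eve can therefore use (4) as a predictor against any protocol, once she has confined each event to $n$ cells. The rectangle property of communication protocols [9] shows that she always can.

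**Theorem 2.** *Every $(\tau,w)$-protocol with $w-\tau\le n\Delta$ has $\mathcal L\ge\ell_n$. More generally, let it use a pre-shared secret $S$. For all positive integers $M,N$ there is an attack causing no bit errors such that*

$$H(X_1,\dots,X_M,S\mid\Pi,\Lambda)\le H(S)+M\left(1-\ell_n+\frac2N\right). \tag{6}$$

*Proof.* We treat $S$ as a public coin and show that $H(X_i|\Pi,\Lambda,S)\le1-\ell_n+2/N$ for each $i$. The chain rule then gives (6), and $N\to\infty$ gives the first claim.

*The attack.* Eve sends perfect Bell pairs in slots with origins $o_i$ spaced by $(N+1)\Delta+4w$. She draws independent uniform $v_i\in\{1,\dots,N\}$ and $b_i\in\{0,1\}$. Outcome $x$ in slot $i$ receives the timestamp $o_i+(v_i+(x\oplus b_i))\Delta$ at Alice, and that timestamp plus $\tau$ at Bob.

Put $\xi_i=X_i\oplus b_i$ and $c_i=v_i+\xi_i$. The inputs of both parties are determined by the vectors $(c,X)$, and $X$ is independent of $(v,\xi)$. Whenever $2\le c_i\le N$, the bit $\xi_i$ is therefore uniform given $(c,X)$. It remains uniform given $(c,X,\Pi,S)$, because the coins are independent of the inputs.

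*Localization.* Fix the public coins. Each message depends only on its sender's input and private coins and on earlier messages. The probability of a transcript thus factors into a function of Alice's input and a function of Bob's.

Suppose one transcript has positive probability for both $(c,X)$ and $(c',X')$. It then has positive probability when Alice holds her input from $(c,X)$ and Bob holds his from $(c',X')$. Given this transcript, Alice's view has the same distribution as under $(c,X)$. By condition 2 she marks all her events. Condition 1 and the slot spacing now force

$$(c_i'-c_i)\Delta+\tau<w\quad\text{for every } i,$$

so $c_i'-c_i<n$. Exchanging the two inputs gives $|c_i-c_i'|\le n-1$. Hence the transcript determines integers $J_i$ such that $K_i=c_i-J_i+1$ always lies in $\{1,\dots,n\}$.

*Prediction.* The index $j_i=v_i+2-J_i=K_i+1-\xi_i$ is a function of $(\Pi,\Lambda,S)$. Gibbs' inequality gives

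$$H(X_i|\Pi,\Lambda,S)=H(\xi_i|\Pi,\Lambda,S)\le \mathbb E\big[-\log Q(\xi_i|j_i)\big].$$

Condition on $(c,X,\Pi,S)$, which fixes $K_i$. If $2\le c_i\le N$, then by (5) the conditional expectation is

$$-\tfrac12\log\big[Q(1|K_i)\,Q(0|K_i+1)\big]=1-\ell_n .$$

The remaining cases $c_i\in\{1,N+1\}$ have total probability $1/N$. Each factor in (5) is at least $1/4$, so the conditional expectation is then at most 2. ∎

Theorems 1 and 2 give the main result. For $w-\tau=n\Delta$,

$$\boxed{\ \min_{(\tau,w)\text{-protocols}}\mathcal L=\log_2\sec\frac{\pi}{n+2}\ \sim\ \frac{\pi^2}{2\ln2}\left(\frac{\Delta}{w-\tau}\right)^2\quad(n\to\infty).\ } \tag{7}$$

For a non-integer ratio $a/\Delta>1$, the optimum lies between $\ell_{\lceil a/\Delta\rceil}$ and $\ell_{\lfloor a/\Delta\rfloor}$.

The left side of (6) is the conditional mutual information between Alice's and Bob's data given Eve's, which bounds the asymptotic secret key rate [10]. Pairs measured in different bases carry no key and can be disclosed and conditioned on. The net key per sifted pair is thus at most $1-\ell_n$, and encrypting timestamps costs at least as much key as it saves.

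The lower bound also survives two restrictions on Eve.

- If the protocol uses only timestamps and bases, the proof works with $b_i=0$. A constant delay mismatch is then enough.
- Suppose each timestamp carries an additional independent jitter in $[0,\eta]$, with $\eta\le\tau$, hidden from Eve. Treating it as a private coin gives a $(0,w+\eta)$-protocol for the jitter-free times. The leakage is at least $\ell_{\lceil(w+\eta)/\Delta\rceil}$, which has the same leading term as (7) for large $w$.

### C. Arbitrary Detector Histograms

Measured histograms can differ in shape and have unbounded tails. For these we use the continuous limit of (3). Alice announces $t-U$, where $U$ has density $f^2$, with $f(z)=\sqrt{2/a}\,\sin(\pi z/a)$ on $(0,a)$ and zero elsewhere. This density is known to minimize Fisher information on an interval and has been used for privacy on that ground [11].

**Proposition 3.** *Let $X$ be a uniform bit and let $t$ have distribution function $F_X$. Put $W^2=\int_0^1\big(F_0^{-1}(y)-F_1^{-1}(y)\big)^2dy$. For every arrival time,*

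$$I(X;t-U)\le\frac{\pi^2W^2}{2a^2\ln2}. \tag{8}$$

*Proof.* For $|s|\le1$ define

$$\varphi(s)=\frac{(1+s)\ln(1+s)+(1-s)\ln(1-s)}2=\sum_{k\ge1}\frac{s^{2k}}{2k(2k-1)}. \tag{9}$$

The coefficient of $s^{2k}$ in $1-\sqrt{1-s^2}$ is $\binom{2k}{k}4^{-k}/(2k-1)$, and $\binom{2k}{k}4^{-k}\ge1/(2k)$. Hence $\varphi(s)\le1-\sqrt{1-s^2}$. For two output densities $g_0,g_1$ with mean $g$, set $s=(g_1-g_0)/(2g)$. Then

$$I\ln2=\int g\,\varphi(s)\le1-\int\sqrt{g_0g_1}. \tag{10}$$

Write $t=F_X^{-1}(Y)$ with $Y$ uniform and independent of $X$. Giving $Y$ to Eve can only increase her information. The two output densities are then shifts of each other by $\delta=F_0^{-1}(Y)-F_1^{-1}(Y)$. The right side of (10) becomes

$$\tfrac12\|f-f(\cdot-\delta)\|_2^2\le\tfrac12\delta^2\|f'\|_2^2=\frac{\pi^2\delta^2}{2a^2}.$$

Averaging over $Y$ proves (8). ∎

For the shifted histograms of [2], $W$ is their delay $|\Delta t_0|$. Comparing (8) with (2) shows that the gain from order $1/a$ to order $1/a^2$ holds in that model too.

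### D. Key Rate Against Coherent Attacks

Mutual information alone does not establish security. Eve can also place a photon near the edge of a window, so that acceptance depends on the outcome. We handle this by counting secrecy only from pairs whose acceptance does not depend on their outcomes, in the spirit of tagging [12].

We use the BBM92 measurements [13] and take $\tau\ge2\Delta$. Each event is a qubit. Before any announcement, Eve prepares $\Lambda$ and an arbitrary joint state of all qubits and her memory. Each qubit is independently measured in the rectilinear *key basis* with probability $q\in(0,1)$, and otherwise in the diagonal *test basis*. The public channel is authenticated. Fix integers $m,m'\ge1$ and $u,u',\kappa\ge0$ with $u\le m/2$. After steps 1 and 2 the parties continue as follows.

3. Alice discloses the timestamps and outcomes of her test-basis events. Bob examines pairs of test-basis events, with timestamps $t$ at Alice and $t'$ at Bob.
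   - A pair is an *error* if $|t-t'|\le\tau$ and the outcomes differ.
   - A pair is *certified* if $|t-t'|\le\tau-2\Delta$, no other event of Bob is within $w+2\Delta$ of $t$, and no other announced bin is within $w+2\Delta$ of $t'$.

   They abort unless there are at least $m'$ certified pairs and at most $u'$ errors. Bob announces only this verdict.
4. The raw key consists of Alice's accepted key-basis outcomes. She sends $\kappa$ bits for error correction, including a two-universal verification hash of at least $\log(1/\varepsilon_{\rm cor})$ bits. They abort if verification fails, and otherwise apply a two-universal hash with $L$ output bits.

Let $\mu=(1-q)^2/(q^2+(1-q)^2)$ and

$$\varepsilon_0=\Pr[\mathrm{Bin}(m+m'-1,\mu)\ge m']+\Pr[\mathrm{Bin}(u+u'+1,\mu)\le u']. \tag{11}$$

**Theorem 4.** *For $0<\varepsilon<1$, the key is $\varepsilon_{\rm cor}$-correct and $(2\sqrt{\varepsilon_0}+2\varepsilon)$-secret in the composable trace-distance sense, provided that*

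$$L\le m\left[1-h\!\left(\frac um\right)\right]-\left(\sqrt{m\ell_n}+\sqrt{\log\frac1\varepsilon}\right)^2-\kappa-2\log\frac1\varepsilon. \tag{12}$$

*Proof.* Correctness follows from the verification hash. For secrecy, fix $\Lambda$ and give Eve a purification of the state. The bounds below are uniform in $\Lambda$.

*Clean pairs.* Call a pair of events, one on each side, *clean* if both of the following hold.

- Every candidate of one event is within $\tau$ of every candidate of the other.
- The candidates of each event are at distance at least $w$ from the candidates of all other events on the opposite side.

Cleanness depends only on $\Lambda$, and clean pairs are disjoint because $\tau<w$. A clean pair is accepted exactly when its bases agree. Bob's event in such a pair lies in no other window. Thus none of his replies in step 2 depends on the outcomes of his clean events.

Every certified pair is clean, since candidates are within $\Delta$ of the recorded time. Every clean test pair with different outcomes is counted as an error. Passing step 3 therefore implies the event $\Omega$ that there are at least $m'$ clean test pairs, with at most $u'$ errors among all clean test pairs.

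*Sampling.* Condition on which clean pairs have equal bases, and order them using $\Lambda$. Each is independently a test pair with probability $\mu$. Imagine measuring all of them in the test basis, so that the error pattern is independent of this assignment. Extend the sequences of assignments below by independent dummy trials when necessary.

If $\Omega$ holds and there are fewer than $m$ clean key pairs, then at least $m'$ of the first $m+m'-1$ assignments are tests. If $\Omega$ holds and the clean key pairs contain more than $u$ errors, then at most $u'$ of the first $u+u'+1$ assignments of erroneous pairs are tests. By (11), the union of these two failures has probability at most $\varepsilon_0$.

*Entropy before the announcements.* This step follows the method of [14]. Let $C$ record all bases and the outcomes of the clean test pairs. For each value of $C$ in $\Omega$, let $\Phi_C$ be the unnormalized vector of the remaining systems. Select the first $m$ clean key pairs, and let $E$ contain everything else, including all other unmeasured qubits.

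Let $\tilde\Phi_C$ be the projection of $\Phi_C$ onto test-basis error patterns of weight at most $u$ on the selected pairs. Set $\tilde\Phi_C=0$ if there are fewer than $m$ clean key pairs. The sampling bound gives $\sum_C\|\Phi_C-\tilde\Phi_C\|^2\le\varepsilon_0$. By Cauchy–Schwarz, replacing each $\Phi_C$ with $\tilde\Phi_C$ changes the state by trace distance at most

$$\sum_C\|\Phi_C\|\,\|\Phi_C-\tilde\Phi_C\|\le\sqrt{\varepsilon_0}.$$

Decompose $\tilde\Phi_C=\sum_y\Phi_{C,y}$ into at most $V=2^{mh(u/m)}$ orthogonal components with definite error patterns $y$. Then

$$\tilde\Phi_C\tilde\Phi_C^\dagger\le V\sum_y\Phi_{C,y}\Phi_{C,y}^\dagger .$$

Each component is an eigenvector of $\sigma_x\otimes\sigma_x$ on every selected pair. This operator flips Alice's key bit in that pair and does not act on $E$. After her string $X$ is measured and Bob's selected qubits are discarded, each component therefore leaves $X$ uniform and independent of $E$. It follows that

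$$\rho_{XEC}\le V2^{-m}\,\mathbb 1_X\otimes\omega_{EC},\qquad \operatorname{tr}\omega\le1. \tag{13}$$

*Cost of the bins.* For a selected event, let $\bar P$ be the average of the two distributions $P(\cdot|x)$ of its announcement. If its key-basis candidates share a cell, then $P/\bar P=1$. Otherwise $P(j|x)=\bar P(j)(1\pm s_j)$ with $s_j=Q(1|j)-Q(0|j)$. The reflection $j\mapsto n+2-j$ exchanges the two inputs.

For $0<\beta\le1$ and $k\ge1$,

$$\binom{1+\beta}{2k}=\frac{\beta(1+\beta)}{(2k)!}\prod_{r=1}^{2k-2}(r-\beta)\le\frac{\beta(1+\beta)}{2k(2k-1)}.$$

By the reflection symmetry, (9) and Theorem 1, either input satisfies

$$\begin{aligned}
\mathbb E\big[(P/\bar P)^\beta\big]&=\sum_j\bar P(j)\,\frac{(1+s_j)^{1+\beta}+(1-s_j)^{1+\beta}}2\\
&\le1+\beta(1+\beta)\,\ell_n\ln2\ \le\ 2^{\beta(1+\beta)\ell_n}.
\end{aligned}$$

Put $\alpha=\sqrt{m\ell_n}$, $\alpha'=\sqrt{\log(1/\varepsilon)}$, $\lambda=(\alpha+\alpha')^2$ and $\beta=\alpha'/(\alpha+\alpha')$. Then $\beta(1+\beta)\alpha^2\le\alpha\alpha'$ and $\beta\lambda=\alpha\alpha'+\alpha'^2$. The $m$ announcements are independent given $(X,C)$, so Markov's inequality yields

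$$\Pr\Big[\prod P/\bar P>2^\lambda\ \Big|\ X,C\Big]\le2^{\beta(1+\beta)\alpha^2-\beta\lambda}\le\varepsilon .$$

Removing this event changes the state by trace distance at most $\varepsilon/2$. On the remainder, the distribution of these announcements is bounded by $2^\lambda\prod\bar P$, which does not depend on $X$. Thus (13) still holds with the announcements added to the side information and with an extra factor $2^\lambda$.

*Privacy amplification.* By the properties of clean pairs, all other announcements before the verdict can be generated from this side information. So can all other raw key bits. Doing so preserves the operator inequality. Restricting to the runs that pass both checks also preserves it, and the $\kappa$ public bits cost a factor $2^\kappa$.

Given the other raw key bits, the raw key $R$ is an injective function of $X$. With $F$ denoting all side information, the modified state therefore obeys

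$$\rho_{RF}\le2^{-H}\,\mathbb 1_R\otimes\omega_F,\qquad \operatorname{tr}\omega_F\le1,\qquad H=m[1-h(u/m)]-\lambda-\kappa .$$

For such a state, the leftover hash lemma [15] states that an $L$-bit two-universal hash is within trace distance $\frac12 2^{(L-H)/2}$ of a uniform string independent of $F$ and the hash seed. By (12) this is at most $\varepsilon/2$. Undoing the two modifications adds at most $2(\sqrt{\varepsilon_0}+\varepsilon/2)$. ∎

Consider an honest link with isolated pairs, timestamp differences at most $\tau-2\Delta$, and independent errors at rate $e<1/2$ in both bases. For long blocks the thresholds can be set so that the protocol passes with probability tending to one, while $\varepsilon_0\to0$, $u/m\to e$ and $\kappa/m\to h(e)$. The key per key-basis pair then tends to

$$1-2h(e)-\ell_n. \tag{14}$$

At $e=0$, Theorem 2 with tolerance $\tau-2\Delta$ bounds every protocol that accepts such pairs by $1-\ell_{n+2}$. The rate (14) is thus optimal up to $\ell_n-\ell_{n+2}=O(n^{-3})$.

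For comparison, the bound of [6] turns leakage with overlap $\gamma$ into a phase error rate $\gamma e+(1-\gamma)/2$. At $e=0$ it costs $h((1-\gamma)/2)$. By (10) the mutual information is at most $(1-\gamma)/\ln2$, which is smaller by a logarithmic factor as $\gamma\to1$. We do not claim that (14) is optimal for $e>0$.

### E. Data Link Budget and Design Values

Table I evaluates the formulas for $\Delta=250$ ps, close to the largest offset measured in [1].

**Table I. Worst-case leakage in bits per key bit, at equal window length**

| Bin width $a$ | $n$ | Fixed bins | Random start | Sliding bins (optimal) |
|---|---|---|---|---|
| 1 ns | 4 | 1 | 0.250 | 0.208 |
| 2 ns | 8 | 1 | 0.125 | 0.0724 |
| 5 ns | 20 | 1 | 0.050 | 0.0148 |
| 10 ns | 40 | 1 | 0.025 | 0.0040 |
| 20 ns | 80 | 1 | 0.0125 | 0.0011 |

A leakage of $10^{-3}$ bit requires $n=1000$ with a random start and $n=83$ with sliding bins. The bin is twelve times narrower, which reduces the exposure to accidental coincidences. The cost on board is one random table lookup per event and about $\log n$ more bits than an ordinary bin index of the same width.

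## IV. CONCLUSION

The choice of time bins in a CubeSat QKD link has an exact worst-case solution. Bins placed at random according to (3) leak $\log_2\sec\frac{\pi}{n+2}$ bits per key bit, and no protocol meeting the same coincidence requirements leaks less. The same quantity is the asymptotic timing cost in a composable key length.

The finite-key proof assumes qubit events, equal detector efficiencies, no detector memory and a known bound $\Delta$. Multiphoton signals, dead time and the optimal rate at nonzero error remain for further work.
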